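\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\renewcommand{\H}{\mathcal H}
\renewcommand{\AA}{\mathfrak A}
\newcommand{\CC}{\mathfrak C}
\newcommand{\foc}{\mathfrak{foc}}
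\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\Sol}{\F_{\mathrm{Sol}}}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}

\title{The unrestricted Benson-Solomon component problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a saturated $2$-fusion system in which some involution centralizer
has a component $\C$ isomorphic to the Benson-Solomon system $\Sol(q)$. We prove
that $\C$ is a component of $\F$, or a diagonal in the product of two
components, or the centralizer of a field automorphism in a component isomorphic
to $\Sol(q^2)$. Henke and Lynd reached this conclusion assuming that all
components of all involution centralizers in $\F$ are known. Here nothing is
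assumed about the other components. It follows that no $2$-local subsystem of a
simple $2$-fusion system, known or unknown, has a Benson-Solomon component.
\end{abstract}

\maketitle

\section{Introduction}

The only simple saturated fusion systems over finite $2$-groups that are known
not to come from finite groups are the \emph{Benson-Solomon systems} $\Sol(q)$,
with $q$ an odd prime power. They go back to Solomon \cite{Sol74} and Benson
\cite{Ben98}, and were constructed in \cite{LO02,LO05,AC10}. Solomon has
conjectured that there are no others. This has been confirmed over $2$-groups of
order at most $2^9$ by Andersen, Oliver and Ventura \cite{AOV17}, and recently
over those of order $2^{10}$ by Burrell, Gautam, Lynd and van Beek \cite{BGLvB}.

A natural place to look for a counterexample is among the systems in which an
involution centralizer has a Benson-Solomon component, just as several sporadic
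groups were found from centralizers involving smaller sporadic groups. Henke and
Lynd \cite{HL22} studied such systems as part of Aschbacher's program
\cite{Asc19}, and proved two theorems about them. The first says that a
Benson-Solomon component which is maximal and subintrinsic is a component of the
whole system. The second determines the embedding of an arbitrary Benson-Solomon
component, provided that \emph{every} component of \emph{every} involution
centralizer is a known quasisimple system. This proviso is inherited from
Walter's Theorem for fusion systems \cite{AscWT}. It is harmless in a minimal
counterexample to a classification theorem, but it leaves open whether a new
simple system could have a Benson-Solomon component in one centralizer and an
unknown component in another. We remove it.

\begin{mtheorem}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group, let $t$ be a fully
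centralized involution, and let $\C\cong\Sol(q)$ be a component of $C_\F(t)$.
Then $\F$ has a component $\D$ for which one of the following holds.
\begin{enumerate}
\item $\D=\C$;
\item $\D\cong\C$, $\D^t\neq\D$, and $\C$ is the diagonal of $\D\times\D^t$
centralized by $t$; or
\item $\D\cong\Sol(q^2)$, $\D^t=\D$, $t\notin\D$, and $\C=C_\D(t)$.
\end{enumerate}
\end{mtheorem}

Since Theorem~\ref{T:main} holds for all saturated systems, it can be applied to
quotients of local subsystems. This takes us from involutions to arbitrary
$2$-subgroups.

\begin{mtheorem}\label{T:main2}
Let $\F$ be a saturated fusion system over a finite $2$-group, and let $X$ be a
fully normalized subgroup. Then every Benson-Solomon component of $N_\F(X)$ is
contained in the product of the Benson-Solomon components of $\F$. If $\F$ is
simple and $X\neq1$, then $N_\F(X)$ has no Benson-Solomon component.
\end{mtheorem}

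We also obtain an unconditional characterization of $\Sol(q^2)$, and we can drop
maximality from the first theorem of \cite{HL22}. The terminology is recalled in
Section~\ref{SS:comp}.

\begin{mcorollary}\label{C:main}
Let $\F$ be a saturated $2$-fusion system, and let $\C\in\CC(\F)$ be isomorphic
to $\Sol(q)$.
\begin{enumerate}
\item[(a)] If $F^*(\F)$ is simple, then $F^*(\F)\cong\Sol(q^2)$.
\item[(b)] If $\C$ is subintrinsic, then $\C$ is a component of $\F$.
\end{enumerate}
\end{mcorollary}

Both theorems of Henke and Lynd are used in the proof. The first shows that, in
a minimal counterexample, we may take the centralizer of $\C$ in $C_\F(t)$ to be
$\gen t$. The main work is then to determine the Sylow subgroup of $\F$ with no
information about other centralizers. We do this by enlarging the torus of $\C$
through successive normalizers, a technique familiar from standard form problems
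for finite groups (see for example \cite{Sol76}). The enlarged torus has rank
six or three. In rank six, $F^*(\F)$ turns out not to be simple; the analysis of
essential subgroups there follows ideas of Oliver \cite{Oli13}. In rank three,
Aschbacher's classification of quaternion fusion packets \cite{AscQFP} lets us
\emph{prove} that all components of involution centralizers are known, so that
the second theorem of Henke and Lynd applies. At one point we use Hering's
theorem on transitive linear groups, for subgroups of $GL_8(2)$ only.

The paper is arranged as follows. Section~\ref{S:prelim} states the results we
quote. The reduction to a centralizer of order $2$ is made in
Section~\ref{S:cent}, and the enlarged torus is constructed in
Section~\ref{S:torus}. Sections~\ref{S:six} and \ref{S:three} treat the two
possible ranks and finish the proof of Theorem~\ref{T:main}.
Theorem~\ref{T:main2} and Corollary~\ref{C:main} are proved in
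Section~\ref{S:general}.

\section{Preliminaries}\label{S:prelim}

\subsection{Local theory of fusion systems}
Throughout, $\F$ is a saturated fusion system over a finite $2$-group $S$. Our
general reference is \cite{AKO}. Maps are written on the right, and $\AA(X)$ is
the nonempty set of $\alpha\in\Hom_\F(N_S(X),S)$ with $X^\alpha$ fully
normalized. Results of \cite{HL22} are numbered as in its latest arXiv version.
The following standard facts are used without comment.
\begin{itemize}
\item Let $X$ be fully centralized. Each $\alpha\in\Hom_\F(XC_S(X),S)$ takes $X$
to a fully centralized subgroup and induces an isomorphism $C_\F(X)\to
C_\F(X^\alpha)$. For $Y\leq C_S(X)$, the group $XY$ is fully $\F$-centralized if
and only if $Y$ is fully $C_\F(X)$-centralized.
\item If $P$ is centric and $P\leq R\leq S$, then an $\F$-automorphism of $R$
which is trivial on $P$ is induced by an element of $Z(P)$. If $P$ is also fully
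normalized, then $N_\F(P)$ has a model.
\item If $V$ is abelian and weakly closed, then $\F$-conjugate elements of $V$
are conjugate under $\Aut_\F(V)$.
\item $O^2(\E)\leq O^2(\F)$ for each saturated subsystem $\E$.
\end{itemize}

\begin{lemma}\label{L:transfer}
The following hold.
\begin{enumerate}
\item[(a)] If $\F=O^2(\F)$ and $S_0\unlhd S$ with $S/S_0$ cyclic, then each
involution in $S-S_0$ has a fully centralized conjugate in $S_0$.
\item[(b)] $Z(\F)\cap\foc(\F)\leq[S,S]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Thompson-Lyons transfer lemma \cite{Lyn14}. The transfer $S\to
S/[S,S]$ defined by a characteristic biset $\Omega$ kills $\foc(\F)$ and raises
each element of $Z(\F)$ to the odd power $|\Omega|/|S|$. This gives (b).
\end{proof}

\subsection{Components of involution centralizers}\label{SS:comp}
We refer to \cite{Asc11} and \cite[Chapter~2]{Asc19} for components. Distinct
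components centralize each other, and $\F$-conjugates of components are
components. For $Z\leq Z(\F)$, the components of $\F/Z$ are the images of those
of $\F$. A component $\C$ has a centralizer $C_S(\C)$, the largest subgroup $X$
with $\C\leq C_\F(X)$, and this is strongly closed if $\C\unlhd\F$.

\begin{lemma}[{\cite[10.11]{Asc11}}]\label{L:balance}
Let $t$ be a fully centralized involution and $\C$ a component of $C_\F(t)$.
Then there is a component $\D$ of $\F$ such that either $\D=\C$; or $\D\neq\D^t$
and $\C$ is the diagonal of $\D\D^t$, a central quotient of $\D$; or $t$
normalizes but does not centralize $\D$, and $\C$ is a component of $C_{\D\gen
t}(t)$.
\end{lemma}

For a quasisimple subsystem $\C$ over $T$, let $\I(\C)$ be the set of involutions
$t$ such that $\C^\alpha$ is a component of $C_\F(t^\alpha)$ for some
$\alpha\in\AA(t)$. The same then holds for every morphism $\alpha$ on $T\gen t$
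with $t^\alpha$ fully centralized \cite[Lemma~2.17]{HL22}. Let $\CC(\F)$ be the
set of those $\C$ with $\I(\C)\neq\varnothing$.

\begin{lemma}[{\cite[6.1.11]{Asc19}, \cite[Lemma~2.19]{HL22}}]\label{L:pump}
Let $t\in\I(\C)$, let $u$ be an involution commuting with $t$ such that $\C\leq
C_\F(\gen{t,u})$, and let $\alpha\in\AA(u)$. Then $C_\F(u^\alpha)$ has a
component $\D$ such that one of the following holds.
\begin{enumerate}
\item $\D=\C^\alpha$.
\item After conjugating $(t^\alpha,\C^\alpha)$ in $C_\F(u^\alpha)$, the component
$\D$ is $t^\alpha$-invariant, $\D\neq\C^\alpha$, and $\C^\alpha$ is a component of
$C_{\D\gen{t^\alpha}}(t^\alpha)$.
\item $\D\neq\D^{t^\alpha}$, $\C^\alpha\leq\D\D^{t^\alpha}$, and $\C$ is a central
quotient of $\D$.
\end{enumerate}
\end{lemma}

One calls $\C$ \emph{maximal} if (2) never occurs, and \emph{subintrinsic} if
$Z(\H)\cap\I(\H)\neq\varnothing$ for some $\H\in\CC(\C)$.

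\subsection{The Benson-Solomon systems}\label{SS:sol}
Each Benson-Solomon system is isomorphic to $\Sol(q)$ with $q=5^{2^{k-2}}$ for a
unique $k\geq2$, and squaring $q$ increases $k$ by one \cite[Lemma~2.42]{HL22}.
We always take $q$ of this form, so that $q\equiv1+2^k\pmod{2^{k+1}}$. We use the
coordinates of \cite[\S2]{LO02}.

Let $C_\infty$ be the quasicyclic $2$-group, with involution $-1$, and let
$K_\infty=C_\infty\gen j$, where $j$ inverts $C_\infty$ and $j^2=-1$. Fix $i\in
C_\infty$ of order $4$. Set $K(n)=\Omega_n(C_\infty)\gen j$, a quaternion group
of order $2^{n+1}$. Write $[x_1,x_2,x_3]$ for the elements of
$K_\infty^3/\gen{(-1,-1,-1)}$, and extend this group by an involution $\tau$
interchanging the first two coordinates. Let $P(k)$ consist of the
$[x_1,x_2,x_3]$ whose coordinates all lie in $K(k)$ or all lie in $K(k+1)-K(k)$.
Let $V(k)$ consist of the elements of $P(k)$ with all coordinates in $C_\infty$.
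Then $\Sol(q)$ is a fusion system over $T(k)=P(k)\gen\tau$, and it is a subsystem
of $\Sol(q^2)$. Let $\psi$ be the automorphism which fixes $\tau$ and, in each
coordinate, fixes $j$ and raises $C_\infty$ to the fifth power.

\begin{notation}\label{N:sol}
Let $\C=\Sol(q)$, $T=T(k)$ and $V_0=V(k)$. For $m=1,2,3$, let $z_m$, $i_m$, $j_m$
have $m$th coordinate $-1$, $i$, $j$ respectively, and other coordinates $1$. Set
\[
z=z_3,\quad U=\gen{z_1,z_2},\quad E=\Omega_1(V_0),\quad w_0=j_1j_2j_3,\quad
A=E\gen{w_0},\quad \H=C_\C(z).
\]
\end{notation}

By a \emph{scalar} on an abelian $2$-group we mean an odd power map.

\begin{lemma}\label{L:sol}
The following hold.
\begin{enumerate}
\item[(a)] $\C$ is simple and has no proper quasisimple covering. It has one class
of involutions, $Z(T)=\gen z$, $|T|=2^{3k+4}$, and $T$ has $2$-rank $4$.
\item[(b)] $\H$ is the $2$-fusion system of $\Spin_7(q)$ and is quasisimple. The
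elements $i_m$ and $j_m$ are conjugate in $C_\C(U)$.
\item[(c)] $V_0$ is the only homocyclic subgroup of $T$ of rank $3$ and exponent
$2^k$. We have $C_T(V_0)=V_0$ and $\Aut_\C(V_0)=\gen{-1}\times W$, where $W\cong
GL_3(2)$ is faithful on $E$. The centralizer of $U$ in $\Aut_\C(V_0)$ is induced
by $\gen{j_1,j_2,j_3}$. Restriction maps $\Aut_{\Sol(q^2)}(V(k+1))$
isomorphically onto $\Aut_\C(V_0)$.
\item[(d)] $A$ is $\C$-centric and $\Aut_\C(A)=GL(A)\cong GL_4(2)$. The group
$T(2)$ normalizes $A$ and induces a Sylow $2$-subgroup of $GL(A)$.
\item[(e)] $\Aut(\C)=\Inn(T)\gen\psi$, and $\psi$ has order $2^{k-2}$ both on $T$
and in $\Out(\C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[\S\S2--3]{LO02}, \cite{LO05}, \cite[Lemmas~2.38 and 2.39]{HL22}, and
\cite[Theorems~3.10 and 4.2]{HL18}. The group $A$ is centric because $E$ is fully
centralized and each elementary abelian subgroup of order $16$ containing $E$ is
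self-centralizing in $T$.
\end{proof}

By (a) and (b), a Benson-Solomon member $\C$ of $\CC(\F)$ is subintrinsic if and
only if $z\in\I(\H)$.

\begin{lemma}\label{L:down}
Suppose that $\C$ is a component of $\F$, and set $Q=C_S(\C)$. Then
$C_S(T)=Q\times\gen z$, and $N_S(T)/QT$ is cyclic. Let $s\in N_S(T)$ be a fully
centralized involution. Then $C_\C(s)$ is a component of $C_\F(s)$, it is the
only component of $C_{\C\gen s}(s)$, and one of the following holds.
\begin{enumerate}
\item[(a)] $s\in Q$ and $C_\C(s)=\C$.
\item[(b)] $s\in zQ$ and $C_\C(s)=\H$.
\item[(c)] $s\notin QT$, $C_\C(s)\cong\Sol(q^{1/2})$, and $s$ is conjugate to
$sz$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from \cite[Proposition~2.26 and Lemma~2.40]{HL22},
applied in the normalizer of $\C$, and Lemma~\ref{L:sol}(e). By two applications
of \cite[Lemma~2.8]{HL22}, $s$ is fully centralized in $\C\gen s$ and the
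components of $C_\C(s)$ are components of $C_\F(s)$ (compare the proof of
\cite[Lemma~7.4]{HL22}). If $s=uc$ with $u\in T$ and $c\in Q$, then $\C\gen
s=\C\times\gen c$. Hence $u\in\gen z$, and (a) or (b) holds. If $s\notin QT$, then
$F^*(\C\gen s)=\C$, and (c) is \cite[Proposition~2.45]{HL22}.
\end{proof}

\subsection{Three classification theorems}

\begin{theorem}[{\cite[Theorem~1]{HL22}}]\label{T:HL1}
A maximal, subintrinsic Benson-Solomon member of $\CC(\F)$ over a fully
normalized subgroup is a component of $\F$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2]{HL22}}]\label{T:HL2}
Theorem~\ref{T:main} holds for $\F$ if each member of $\CC(\F)$ is a
Benson-Solomon system or the $2$-fusion system of a known quasisimple group.
\end{theorem}

A \emph{quaternion fusion packet} is a pair $(\F,\Omega)$, where $\Omega$ is an
$\F$-invariant set of quaternion subgroups of $S$ of a common order, subject to
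the following conditions for $K,K'\in\Omega$. Here $z(K)$ is the involution of
$K$.
\begin{itemize}
\item If $K\neq K'$, then $|K\cap K'|\leq2$.
\item If $v\in K'-Z(K')$, then $v^\F\cap C_S(z(K))\subseteq N_S(K)$.
\item If $z(K)=z(K')$, then each $C_\F(z(K))$-conjugate of an element of $K$
lies in $K'$ or centralizes $K'$.
\end{itemize}
We need the following part of \cite[Theorem~1]{AscQFP}; see also the proof of
\cite[Proposition~5.7]{HL22}.

\begin{theorem}\label{T:QFP}
Let $(\F,K^\F)$ be a quaternion fusion packet in which $\F$ is the normal closure
of $K$. If $z(K)\notin O_2(\F)$ and $S$ has $2$-rank at least $4$, then $\F$ is
the $2$-fusion system of a quasisimple group of Lie type in odd characteristic,
or of a covering group of $Sp_6(2)$ or $\Omega_8^+(2)$.
\end{theorem}

\subsection{Linear groups}

\begin{lemma}\label{L:linear}
The following hold.
\begin{enumerate}
\item[(a)] As a $W$-module, $\End(E)$ is the sum of the trivial module and the
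projective irreducible module of dimension $8$. In particular,
$H^1(W,\End(E))=0$. For $x\in W$ of order $7$, the irreducible $\gen x$-modules
$E$ and $\Lambda^2E$ are not isomorphic.
\item[(b)] The natural $\mathbb F_2GL_4(2)$-module has no nonsplit extension by
itself.
\item[(c)] A subgroup of $GL_8(2)$ which is transitive on nonzero vectors and has
order divisible by $7$ is $GL_8(2)$ or $Sp_8(2)$, or lies between $SL_4(4)$ and
$\Gamma L_4(4)$.
\item[(d)] $GL_3(2)\wr C_2$ is a maximal subgroup of $GL_6(2)$.
\item[(e)] Let $V$ be a homocyclic $2$-group of exponent at least $4$, and let
$J\leq\Aut(V)$ be faithful on $V/\Phi(V)$. If $w\in J$, $\lambda$ is a scalar,
and $(\lambda w-1)^2=0$, then $w=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is well known. Part (b) holds because the universal deformation ring of
the module is $\mathbb F_2$ \cite{Dor16}. Part (c) is a case of Hering's theorem
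\cite[Appendix~1]{Lie87}, and (d) is in \cite{BHR}. In (e), reduction modulo $2$
gives $w^2=1$. Then $2\lambda w=\lambda^2+1\equiv2\pmod4$, so $w\equiv1\pmod 2$
and $w=1$.
\end{proof}

\section{The centralizer of a Benson-Solomon component}\label{S:cent}

The following hypothesis is in force until the end of Section~\ref{S:three}.

\begin{hypothesis}\label{H:min}
$\F$ is a counterexample to Theorem~\ref{T:main} with $|S|$ minimal and, subject
to this, with as few morphisms as possible. Set $\D=O^2(\F)$.
\end{hypothesis}

\begin{lemma}\label{L:min}
$\D$ is simple, $\F=\D\gen{t_0}$ for some involution $t_0$, and $\F$ has no
Benson-Solomon component. Moreover $Z(\F)=1$, so Theorem~\ref{T:main} holds for
the saturated subsystems of involution centralizers in $\F$.
\end{lemma}
\begin{proof}
Let $(t_0,\C)$ violate the theorem, and let $\D_0$ be the component given by
Lemma~\ref{L:balance}. As $\C$ has no proper covering, the last case of that
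lemma holds. By Lemma~\ref{L:down}, $\D_0$ is not a Benson-Solomon system. So
$\D_0\gen{t_0}$ is a counterexample. Hence it equals $\F$, and $\D=\D_0$ is the
only component of $\F$.

Suppose that $Z\leq Z(\F)$ has order $2$. Then $t_0\notin Z$, and we may assume
that $Z\gen{t_0}$ is fully normalized. As $C_\F(t_0)\unlhd N_\F(Z\gen{t_0})$, the
image of $\C$ is a component of $N_\F(Z\gen{t_0})/Z=C_{\F/Z}(t_0Z)$. By
minimality $\F/Z$ has a Benson-Solomon component, and then so does $\F$ by
Lemma~\ref{L:sol}(a). This contradiction shows that $Z(\F)=1$. Since $Z(\D)\cap
Z(S)\leq Z(\F)$, also $Z(\D)=1$.
\end{proof}

A \emph{pair} $(y,\C)$ will consist of a fully centralized involution $y$ and a
Benson-Solomon component $\C$ of $C_\F(y)$. For a pair we use
Notation~\ref{N:sol} and write $Q=C_{C_S(y)}(\C)$. Let $\B$ be the set of
involutions conjugate to the first entry of some pair.

\begin{lemma}\label{L:up}
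The following hold.
\begin{enumerate}
\item[(a)] If $Y$ is a fully centralized four group and $C_\F(Y)$ has a
Benson-Solomon component, then $Y^\#\subseteq\B$.
\item[(b)] Let $(y,\C)$ be a pair, $u\in Q$ an involution, and $\alpha\in\AA(u)$.
Then $u\in\B$. More precisely, there is a pair $(u^\alpha,\C_1)$ with Sylow
subgroup $T_1$ such that either $\C_1=\C^\alpha$, or $T_1$ properly contains an
$\F$-conjugate of $T$, or $T^\alpha$ is the diagonal of $T_1\times
T_1^{y^\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $u\in Y^\#$ and $\alpha\in\AA(u)$, and apply Theorem~\ref{T:main} in
$C_\F(u^\alpha)$. For (b), use Lemma~\ref{L:pump}, applying Theorem~\ref{T:main}
in its case (2) and Lemma~\ref{L:sol}(a) in its case (3).
\end{proof}

The extremal choice in the next proof is modeled on the usual construction of
terminal components in finite groups.

\begin{lemma}\label{L:linked}
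If $(y,\C)$ is a pair, then $z\notin\B$. Moreover, $\C$ is the only
Benson-Solomon component of $C_\F(y)$, and so $\C\unlhd C_\F(y)$.
\end{lemma}
\begin{proof}
Call a pair \emph{linked} if $z\in\B$. If $C_\F(y)$ has a second Benson-Solomon
component, then $z$ centralizes it, and $(y,\C)$ is linked by
Lemma~\ref{L:up}(b). So it suffices to show that there are no linked pairs.
Suppose otherwise, and choose a linked pair with $|T|$ maximal and then with
$|C_{C_S(y)}(T)|=2|Q|$ maximal. Conjugating in $C_\F(y)$, we may assume that
$\gen{y,z}$ is fully centralized.

\smallskip\noindent
\emph{Step 1: Each $\F$-conjugate of $\C$ in $\CC(\F)$ is maximal.}
In case (2) of Lemma~\ref{L:pump}, the larger component is isomorphic to
$\Sol(q^2)$ by Lemma~\ref{L:min}, and it contains a conjugate of $z$. It
therefore belongs to a linked pair, against the choice of $|T|$.

\smallskip\noindent
\emph{Step 2: Each involution $u\in Z(Q)$ lies in $\I(\C)$.}
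Otherwise the third case of Lemma~\ref{L:up}(b) holds. Put $T_2=T_1^{y^\alpha}$.
The pair $(u^\alpha,\C_1)$ is linked, by the first paragraph. As $Q^\alpha$
centralizes $T^\alpha$, it permutes $\{T_1,T_2\}$. The kernel $Q_0$ of this action
has index $2$ and centralizes both projections $T_1$ and $T_2$ of $T^\alpha$. So
$Q_0T_2$ centralizes $T_1$ and has order at least $|Q||T|/4>2|Q|$. This
contradicts the choice of the pair.

\smallskip\noindent
\emph{Step 3: $\C$ is subintrinsic.}
Let $\alpha\in\AA(z)$, and denote images under $\alpha$ by bars. Let $R\neq1$ be
the Sylow subgroup of the product of the Benson-Solomon components of $C_\F(\bar
z)$. This product has trivial center, so $\bar z\notin R$. Choose an involution
$w\in R\cap Z(C_S(\bar z))$. Then $w$ lies in $C_S(\gen{\bar y,\bar
z})=C_S(\gen{y,z})^\alpha$ and centralizes $\bar Q\bar T$. Hence $w\in Z(\bar
Q)\times\gen{\bar z}$, and
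\[
Y:=\gen{w,\bar z}=\gen{\bar u,\bar z}
\]
for some involution $u\in Z(Q)$. The group $Y$ is fully centralized by the choice
of $w$. For $\gamma\in\AA(\bar u)$, Step~2 shows that $\bar\C^\gamma$ is a
component of $C_\F(\bar u^\gamma)$. So $\bar\H^\gamma$ is a component of
$C_\F(Y^\gamma)$ by Lemma~\ref{L:down}, and $\bar\H$ is a component of
$C_\F(Y)=C_{C_\F(\bar z)}(w)$. Let $\M$ be the component of $C_\F(\bar z)$
attached to $\bar\H$ by Lemma~\ref{L:balance}. As $\bar z\notin R$, $\M$ is not a
Benson-Solomon system. Thus $w$ centralizes $\M$, and so $\M=\bar\H$. This shows
that $z\in\I(\H)$.

\smallskip
Now let $\beta\in\AA(T)$. By Steps 1 and 3 and Theorem~\ref{T:HL1}, $\C^\beta$ is
a component of $\F$, contrary to Lemma~\ref{L:min}.
\end{proof}

\begin{proposition}\label{P:order2}
There is a pair $(t,\C)$ such that $Q=\gen t$ and some element of
$\Aut_\F(C_S(t))$ normalizes $T$ and sends $t$ to $tz$.
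\end{proposition}
\begin{proof}
For fully centralized $u\in\B$, write $\C_u,T_u,Q_u,z_u,\H_u$ for the objects
attached to the unique pair with first entry $u$. Let $\B_0$ be the set of
conjugates of those $u$ for which $|T_u|$ is maximal. By Lemmas~\ref{L:up}(b)
and \ref{L:linked}, the following holds.
\begin{itemize}
\item[$(*)$] If $u\in\B_0$ is fully centralized, $v\in Q_u$ is an involution, and
$\alpha\in\AA(v)$, then $v\in\B_0$ and $\C_u^\alpha=\C_{v^\alpha}$.
\end{itemize}

\smallskip\noindent
\emph{Step 1: If $u\in\B_0$ is fully centralized and some $s\in\B_0\cap C_S(u)$
lies outside $Q_uT_u$, then $u$ is conjugate to $uz_u$.}
We may take $s$ fully centralized in $C_\F(u)$. Let $\C_u\cong\Sol(q)$. By
Lemma~\ref{L:down}(c), $C_\F(\gen{u,s})$ has a component isomorphic to
$\Sol(q^{1/2})$ which contains $z_u$. Let $\alpha\in\AA(s)$. As
$\C_{s^\alpha}\cong\Sol(q)$, Theorem~\ref{T:main} for $C_\F(s^\alpha)$ shows that
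the image of this component is $C_{\C_{s^\alpha}}(u^\alpha)$. So
$z_u^\alpha=z_{s^\alpha}$, and $u^\alpha$ is conjugate to $(uz_u)^\alpha$ by
Lemma~\ref{L:down}(c).

\smallskip\noindent
\emph{Step 2: There is a fully centralized $t\in\B_0$ with $tz_t\in\B_0$.}
Suppose not, and choose $u\in\B_0$ with $|C_S(u)|$ maximal. Let $s\in\B_0\cap
C_S(u)$. Then $s\in Q_uT_u$ by Step~1. If $s\notin Q_u$, then $s$ is conjugate to
$vz_u$ with $v\in Q_u$, and $v$ is an involution because $z_u\notin\B$. But then
$t=v^\alpha$ is as required, by $(*)$. So $\B_0\cap C_S(u)$ is the set of
involutions in $Q_u$. In particular, $\B_0\cap Z(C_S(u))$ has odd cardinality, so
$N_S(C_S(u))$ centralizes one of its elements. The choice of $u$ now gives $u\in
Z(S)$.

Let $P$ be centric and $\phi\in\Aut_\F(P)$. Then $v=u^\phi$ lies in $Z(P)\cap
Q_u$. Choose $\alpha\in\AA(v)$ with $v^\alpha=u$. Then $\phi\alpha$ is a morphism
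in $C_\F(u)$, and $\C_u^\alpha=\C_u$ by $(*)$. Since $\C_u\unlhd C_\F(u)$,
Alperin's fusion theorem shows that $T_u$ is strongly closed, and that each
$\F$-morphism between subgroups of $T_u$ is a composite of morphisms in $\C_u$ and
restrictions of elements of $\Aut_\F(T_u)\cap\Aut(\C_u)$. So $\C_u$ is weakly
normal in $\F$. By Craven's theorem \cite{Cra11}, $\C_u=O^{2'}(\C_u)$ is normal
in $\F$, contrary to Lemma~\ref{L:min}.

\smallskip
Fix $t$ as in Step~2, drop the subscript $t$, and set $s=tz$. Note that
$Y=\gen{t,z}$ is central in $C_S(t)$, and so is fully centralized.

\smallskip\noindent
\emph{Step 3: $s$ is fully centralized, $C_S(s)=C_S(t)$, and $T_s=T$.}
Let $\alpha\in\AA(s)$. As $z\notin\B$, the system $C_\F(Y^\alpha)$ has no
Benson-Solomon component. So Lemma~\ref{L:down}, applied to $z^\alpha$ in
$C_\F(s^\alpha)$, shows that $\H_{s^\alpha}$ is a component of $C_\F(Y^\alpha)$.
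If it is not $\H^\alpha$, then $T_{s^\alpha}$ centralizes $T^\alpha$ and so lies in
$(Q\times\gen z)^\alpha$. Then $z_{s^\alpha}\in[T_{s^\alpha},T_{s^\alpha}]\leq
Q^\alpha$, and $(*)$ contradicts Lemma~\ref{L:linked}. Hence
$T_{s^\alpha}=T^\alpha$. It follows that
$C_S(s^\alpha)=C_S(Y^\alpha)=C_S(t)^\alpha$. So $s$ is fully centralized, and we
may take $\alpha$ to be the inclusion.

\smallskip\noindent
\emph{Step 4: $Q=\gen t$.}
By Step~3, $Q\times\gen z=Q_s\times\gen z$. If $|Q|>2$, then $Q\cap Q_s$ contains
an involution $v$. For $\alpha\in\AA(v)$ we have
$\C^\alpha=\C_{v^\alpha}=\C_s^\alpha$ by $(*)$. So $t^\alpha$ and $s^\alpha$ lie
in $Q_{v^\alpha}$, and $z^\alpha\in Q_{v^\alpha}\cap T_{v^\alpha}=1$, which is
absurd.

\smallskip
Finally, $t$ has a conjugate $t'\neq t$ in $C_S(t)$, since otherwise $C_S(t)=S$
and $t\in Z(\F)$. As $z\notin\B$, either $t'\in tT$ or $t'\notin QT$. In the first
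case $t'$ is conjugate to $tz$, and in the second Step~1 applies. So $t$ is
conjugate to $s$. By Step~3, an automorphism in $\Aut_\F(C_S(t))$ sends $t$ to
$s$, and it sends $T$ to $T_s=T$.
\end{proof}

\section{Enlarging the torus}\label{S:torus}

\begin{hypothesis}\label{H:order2}
Hypothesis~\ref{H:min} holds, and $(t,\C)$ is a pair as in
Proposition~\ref{P:order2}. Adopt Notation~\ref{N:sol} and set $S_t=C_S(t)$.
\end{hypothesis}

This hypothesis is preserved by every $\F$-morphism defined on $S_t$.

\begin{lemma}\label{L:basic}
The following hold.
\begin{enumerate}
\item[(a)] $\C$ is the only component of $C_\F(t)$, and $\hyp(C_\F(t))\leq T$.
\item[(b)] The involutions in $tT$ are conjugate to $t$, and $z$ is not.
\item[(c)] $\Aut_{C_\F(t)}(V_0)=\Lambda\times W$ for a group $\Lambda$ of scalars.
Moreover, $C_{S_t}(V_0)=\gen t\times V_0$, and this group is $\F$-centric.
\end{enumerate}
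\end{lemma}
\begin{proof}
We have $Q=\gen t$. The subgroups $T$ and $\gen tT$ are strongly closed in
$C_\F(t)$, and $S_t/\gen tT$ is cyclic. This gives (a). Part (b) holds because $t$
is conjugate to $tz$ and $z\notin\B$. Part (c) follows from $\C\unlhd C_\F(t)$ and
Lemma~\ref{L:sol}(c,e), since $\gen{w_0}\times\gen\psi$ acts faithfully by scalars
on $V_0$, and $V_0\unlhd S_t$.
\end{proof}

Let $V\leq S$ be abelian and $S_t$-invariant with $C_V(t)=V_0$, and set
\[
\Sigma(V)=C_{\Aut_\F(V\gen t)}(t).
\]
This group normalizes $C_{V\gen t}(t)\cap T=V_0$. By Lemma~\ref{L:basic}(c),
restriction maps it into $\Lambda\times W$, with kernel induced by $\gen t\times
V_0$.

\begin{definition}
Such a subgroup $V$ is \emph{admissible} if $\Sigma(V)$ normalizes $V$, maps onto
$\Lambda\times W$, and has all of its chief factors on $V$ isomorphic to $E$.
\end{definition}

The group $V_0$ is admissible. If $V>V_0$ is admissible, then $|V:C_V(t)|\geq8$,
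so $V$ is the only abelian maximal subgroup of $V\gen t$.

\begin{lemma}\label{L:grow}
Let $V$ be admissible, with $P=V\gen t$ fully normalized. Then either $V$ is
properly contained in an admissible subgroup, or $V>V_0$ and
$\Aut_\F(P)=\Inn(P)\Sigma(V)$.
\end{lemma}
\begin{proof}
Put $\Sigma=\Sigma(V)$. If $V=V_0$, then the conjugates of $t$ in $P$ form the
coset $tE$. In this case $\Sigma$ and the automorphism from
Proposition~\ref{P:order2} generate a group which is transitive on $tE$, and
which therefore equals $\Aut_\F(P)$. So in every case $\Aut_\F(P)$ normalizes
$V$, and we may assume that $\Aut_\F(P)\neq\Inn(P)\Sigma$.

The $V$-classes of involutions in $tV$ correspond $\Sigma$-equivariantly to the
elements of $H^1(\gen t,V)$. This is a section of $V$ of the same order as
$V_0/\{vv^t\mid v\in V\}$, hence of order at most $8$. The stabilizer of the class
of $t$ is the proper subgroup $\Inn(P)\Sigma$. So $H^1(\gen t,V)\cong E$, and
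$\Aut_\F(P)$ induces on the eight classes a $2$-transitive group with point
stabilizer $GL_3(2)$. This group is $AGL_3(2)$, and the kernel of the action is
$\Inn(P)O_2(\Sigma)$.

Let $N$ and $N_1$ be the preimages in $N_S(P)$ of $O_2(\Aut_\F(P))$ and
$\Inn(P)O_2(\Sigma)$. They are normal in $N_S(P)$, and $N_1\leq VS_t$. By the
extension axiom, each element of $\Sigma$ extends to an $\F$-automorphism of $N$.
Let $\widetilde\Sigma$ be the group of all these extensions. Then $N/N_1\cong E$
as a $\widetilde\Sigma$-module.

Set $Y=C_N(V)$. The group $N/Y$ stabilizes a $\widetilde\Sigma$-invariant series
of $V$ with factors $E$. So its $\widetilde\Sigma$-chief factors occur in
$\End(E)$, and none is isomorphic to $E$ by Lemma~\ref{L:linear}(a). Therefore
$N=YN_1$. Also $Y\cap N_1\leq VC_{S_t}(V)\leq P$ by Lemma~\ref{L:basic}(c).

Fix $x\in\widetilde\Sigma$ of order $7$. If $V>V_0$, then $Y\cap N_1=V$, and we
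set $V'=Y$. If $V=V_0$, then $Y/P\cong E$. As $x$ has no fixed points on
$\Lambda^2E$, the group $Y/V$ is then abelian, and we let $V'$ be the preimage of
$[Y/V,x]$. In both cases $V\leq Z(V')$, $V'/V\cong E$ as an $\gen x$-module, and
$V'\gen t=Y\gen t$. Commutation defines an $\gen x$-homomorphism $\Lambda^2E\to
V$, which is trivial by Lemma~\ref{L:linear}(a). So $V'$ is abelian.

Now $C_{V'}(t)=V_0$ by Lemma~\ref{L:basic}(c). Hence $V'$ is the only abelian
maximal subgroup of $Y\gen t$, and it is invariant under $S_t$,
$\widetilde\Sigma$ and $\Sigma(V')$. The restriction of $\widetilde\Sigma$ lies in
$\Sigma(V')$ and maps onto $\Lambda\times W$, and $V'/V\cong N/N_1$. So $V'$ is
admissible.
\end{proof}

\begin{notation}\label{N:V}
Choose $(t,\C)$ as in Hypothesis~\ref{H:order2} and an admissible subgroup $V$
with $|V|$ as large as possible. Conjugating, we may assume that $V$ and
$E^*:=\Omega_1(V)$ are fully normalized. Set $\Gamma=\Aut_\F(V)$. We use the same
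symbol for an element of $N_S(V)$ and for its image in $\Gamma$.
\end{notation}

\begin{lemma}\label{L:V}
The following hold.
\begin{enumerate}
\item[(a)] $V>V_0$, $V$ is centric, and $E^*$ has rank $3$ or $6$.
\item[(b)] $C_\Gamma(t)$ is induced by $\Sigma(V)$, and $C_\Gamma(t)/\gen
t\cong\Lambda\times W$. In particular, $O^2(C_\Gamma(t))$ centralizes
$O_2(C_\Gamma(t))$.
\item[(c)] Let $O$ be a metacyclic normal $2$-subgroup of $\Gamma$, and let $V\leq
R\leq N_S(V)$. If each $g\in R$ with $[V,g,g]=1$ maps into $O$, then $V$ is
characteristic in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying Lemma~\ref{L:grow} to a suitable conjugate, we get $V>V_0$ and
$\Aut_\F(V\gen t)=\Inn(V\gen t)\Sigma(V)$. So $N_S(V\gen t)=VS_t$, and the
centralizer of $V$ in this group is $V$. Thus $t$ has no nontrivial fixed point on
$C_S(V)/V$, whence $C_S(V)=V$. As $C_{E^*}(t)=E$, the rank of $E^*$ is at most
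$6$, and it is divisible by $3$. This proves (a). Elements of $C_\Gamma(t)$ extend
to $V\gen t$, and (b) follows.

For (c), let $\beta\in\Aut(R)$. The groups $V^\beta$ and $V^{\beta^{-1}}$ are
abelian and normal in $R$, so they map into $O$. Hence $V/(V\cap V^\beta)\cong
V^{\beta^{-1}}/(V^{\beta^{-1}}\cap V)$ has rank at most $2$, and so has its
quotient $V/C_V(V^\beta)$. An element of order $7$ in $C_\Gamma(t)$ centralizes
$O$, so it acts on this quotient, and it does so without fixed points. The
quotient is therefore trivial, and $V^\beta\leq C_S(V)=V$.
\end{proof}

From now on, $G$ denotes a model for $N_\F(V)$, so that $G/V=\Gamma$.

\section{The rank six case}\label{S:six}

In this section we assume the following and derive a contradiction.

\begin{hypothesis}\label{H:six}
Hypothesis~\ref{H:order2} and Notation~\ref{N:V} hold, and $E^*$ has rank $6$.
\end{hypothesis}

\begin{lemma}\label{L:nofield}
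$S_t=\gen t\times T$, and $w_0$ centralizes $E^*$.
\end{lemma}
\begin{proof}
We claim that no $u\in\B$ centralizes $E^*\gen t$. Otherwise let
$\alpha\in\AA(u)$, and let $Q'$ be the centralizer of the Benson-Solomon component
of $C_\F(u^\alpha)$. By Lemma~\ref{L:down}, $C_S(u^\alpha)/Q'$ has $2$-rank at
most $5$. So $(E^*)^\alpha\cap Q'\neq1$. This group is $t^\alpha$-invariant, so it
meets $E^\alpha$ nontrivially. Then $z\in\B$ by Lemma~\ref{L:up}(b), a
contradiction.

By Lemma~\ref{L:V}(b), $O_2(C_\Gamma(t))$ acts on $E^*$ through the group of
$W$-homomorphisms $E^*/E\to E$, which has order $2$. So for each $g\in
C_{S_t}(E)$, one of $g$ and $gt$ centralizes $E^*$. As $w_0t\in\B$, the claim
shows that $w_0$ centralizes $E^*$.

Suppose that $S_t\neq\gen t\times T$. Then some $f\in S_t$ acts on $T$ as the
involution in $\gen\psi$, and we may choose $f$ to centralize $E^*$. Now
$f^2\in C_{\gen{t,z}}(E^*)=\gen z$, and $f$ centralizes $i_3$. So $f$ or $fi_3$ is
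an involution in $S_t-\gen tT$ centralizing $E^*\gen t$. It lies in $\B$ by
Lemmas~\ref{L:down}(c) and \ref{L:up}(a), contrary to the claim.
\end{proof}

\begin{lemma}\label{L:O}
Set $O=C_\Gamma(E^*)$, a normal $2$-subgroup of $\Gamma$.
\begin{enumerate}
\item[(a)] $C_O(t)=\gen{w_0}$, and $O\gen t$ is a four group, dihedral or
semidihedral.
\item[(b)] $V\unlhd C_S(E^*)$, $C_S(E^*)/V=O$, and $\Aut_\F(E^*)=\Gamma/O$.
\item[(c)] $\Aut_\F(E^*)$ does not contain $GL_3(4)$ in its natural action.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:nofield}, $O_2(C_\Gamma(t))=\gen{t,w_0}$. So the four group
$\gen{t,w_0}$ is self-centralizing in $O\gen t$, and (a) follows. By
Lemma~\ref{L:V}(c), $V$ is characteristic in its normalizer in $C_S(E^*)$. So
this normalizer is all of $C_S(E^*)$, and (b) follows from the extension axiom.

Suppose that $\Gamma_1/O$ is a natural $GL_3(4)$, and let $J$ be the last term of
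the derived series of $\Gamma_1$. Then $J$ centralizes $O$, and $V$ is homocyclic,
of exponent $2^n\geq4$ say. A central element $\omega$ of order $3$ in $J$ makes
$V$ a free module of rank $3$ over $\mathbb Z[\omega]/2^n$, where
$\omega^2+\omega+1=0$. By Schur's lemma, $J\cap O$ consists of multiplications by
elements of this ring. These have determinant $1$ and $2$-power order, so $J\cap
O=1$ and $J\cong SL_3(4)$. Let $h\in\Gamma_1$ be an element of order $3$ lifting
$\operatorname{diag}(1,1,\omega)$. It centralizes $\omega$ and a subgroup
$SL_2(4)$ of $J$, and this subgroup acts with determinant $1$ on the free module
$C_V(h)$ of rank $2$. For an involution $g$ in it, the Cayley-Hamilton theorem
gives $\operatorname{tr}(g)g=2$. As $g$ is a transvection modulo $2$, this forces
$\operatorname{tr}(g)=0$ and $2=0$, which is false.
\end{proof}

\begin{lemma}\label{L:B}
There is an elementary abelian subgroup $B=A_1\times A_2$ of $S$ with $|A_m|=16$
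and $GL(A_1)\times GL(A_2)\leq\Aut_\F(B)$, such that $E^*=E_1\times E_2$, where
the groups $E_m=A_m\cap E^*$ are interchanged by $t$.
\end{lemma}
\begin{proof}
Set $P=\gen t\times A$ and $T_A=T(2)$. By Lemmas~\ref{L:sol}(d) and
\ref{L:nofield}, $P$ is centric. The conjugates of $t$ in $P$ form the coset $tA$,
the stabilizer of $t$ in $\Aut_\F(P)$ is $GL(A)$, and $E^*$ induces nontrivial
translations of $tA$. So $\Aut_\F(P)$ is the full affine group of $tA$.

During this proof we replace $E^*T_A\gen t$ and its subgroups by $\F$-conjugates,
keeping their names, and use only properties invariant under conjugation.

\smallskip\noindent
\emph{Step 1: Construction of $B$.}
Take $P$ fully normalized, and let $N$ be the preimage in $N_S(P)$ of the
translation group. Then $A\leq Z(N)$, $E^*\leq N$, and each element of
$\Aut_\F(P)$ extends to $N$. Choose $x\in\Aut_\F(N)$ of order $15$, fixing $t$ and
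acting transitively on $A^\#$. Then $N/P\cong A$ as an $\gen x$-module. If $\zeta$
is an eigenvalue of $x$ on $A$, its eigenvalues on $\Lambda^2A$ are $\zeta^e$ for
$e=3,5,6,9,10,12$. So no composition factor of $\Lambda^2A$ is trivial or
isomorphic to $A$. It follows first that $N/A$ is abelian, and then that the
preimage $B$ of $[N/A,x]$ is abelian.

We have $N=B\gen t$ and $C_B(t)=A$, so $B$ is characteristic in $N$. As $E^*\cap
B\nleq A$ and $x$ is irreducible on $B/A$, the group $B$ is elementary abelian.
Also $E^*\leq C_N(E^*\cap B)=B$. Since $|B|=|C_B(t)|^2$, all involutions in $tB$
are $B$-conjugate.

\smallskip\noindent
\emph{Step 2: The centralizer of $t$ in $\Delta:=\Aut_\F(B)$.}
Now take $B$ fully normalized. The normalizer of $B\gen t$ in $C_S(B)$ is
$BC_{C_S(B)}(t)=B$, as $P$ is centric. So $B$ is centric. Let $H$ be a model for
$N_\F(B)$. Then $C_\Delta(t)\cong C_H(t)/A$ and $C_H(t)/P\cong GL(A)$, so $\gen
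t\times T_A$ is a Sylow $2$-subgroup of $C_H(t)$. By Lemma~\ref{L:basic}(a) and
the hyperfocal subgroup theorem, $T_A$ is a Sylow $2$-subgroup of $O^2(C_H(t))$.
Hence
\[
C_\Delta(t)=\gen t\times L,\qquad L\cong GL_4(2),\qquad T_A/A\leq L.
\]
By Lemma~\ref{L:linear}(b), $B$ is the sum of two isomorphic natural modules for
$L$. Its proper nontrivial submodules are $A$ and two others, $A_1$ and $A_2$,
which are interchanged by $t$. The orbits of $\gen t\times L$ on $B^\#$ are
\[
\mathcal O_1=A^\#,\qquad\mathcal O_2=A_1^\#\cup A_2^\#,\qquad
\mathcal O_3=B-(A\cup A_1\cup A_2).
\]
The group $V(2)\leq T_A$ centralizes $E^*$, and its centralizer in $A$ is $E$. By
orders, $E^*=C_B(V(2))=E_1\times E_2$, where $E_m=A_m\cap E^*$.

\smallskip\noindent
\emph{Step 3: $\Delta$ is not transitive on $B^\#$.}
Otherwise Lemma~\ref{L:linear}(c) applies. Involution centralizers in $GL_8(2)$
and $Sp_8(2)$ have no components, by the Borel-Tits theorem. So $L\leq
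SL_4(4)\leq\Delta$. Then $E^*=C_B(V(2))$ is an $\mathbb F_4$-hyperplane, on which
its stabilizer induces $GL_3(4)$. This contradicts Lemma~\ref{L:O}(c).

\smallskip\noindent
\emph{Step 4: $\mathcal O_3$ is not $\Delta$-invariant.}
Otherwise $\Delta$ permutes $A$, $A_1$ and $A_2$, these being the only subgroups
of order $16$ which avoid $\mathcal O_3$. The kernel of this action is $L$. So
$\gen t\times L$ has odd index in $\Delta$, and $N_S(B)=BT_A\gen t$.

Let $B'\leq N_S(B)$ be elementary abelian of rank $8$. As $BT_A/A_m\cong T_A$ has
$2$-rank $4$, we have $B'\cap A_1\neq1$. So no element of $B'$ interchanges $A_1$
and $A_2$. Thus $B'\leq BT_A$, and the same rank bound shows that $B'$ contains
$A_1$ and $A_2$. Hence $B'=B$. It follows that $S=N_S(B)$ and that $B$ is weakly
closed.

Choose $v\in A_1$ with $v^\tau\neq v$. Then $b=vv^{t\tau}$ lies in $\mathcal O_3$
and commutes with $t\tau$, a conjugate of $t$. By Lemma~\ref{L:nofield}, $b$ is
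conjugate to $t$ or to $z$. As $C_S(b)$ has $2$-rank at least $8$, it is conjugate
to $z$. So $b$ and $z\in\mathcal O_1$ are conjugate under $\Delta$, a
contradiction.

\smallskip
By Step~3, one of the three orbits is $\Delta$-invariant. Suppose it is $\mathcal
O_1$. Then $C_\Delta(A)\cap C_\Delta(B/A)$ is an abelian normal subgroup
containing $t$, so it equals $\gen t$. Thus $\Delta=\gen t\times L$, contrary to
Step~4. So $\mathcal O_2$ is invariant, and $\gen t\times L<\Delta\leq
GL(A_1)\wr\gen t$. As the diagonal $L$ is maximal in $GL(A_1)\times GL(A_2)$, this
product lies in $\Delta$. Finally, the original $E^*$ is fully centralized, so the
morphism taking its conjugate back to it extends to $B$.
\end{proof}

\begin{lemma}\label{L:product}
$\D$ is a fusion system over a direct product $T_1\times T_2$ with $|T_1|=|T_2|$,
and $\Aut_\D(T_1T_2)=\Inn(T_1T_2)$. Moreover, $G$ has a subgroup $M_1\times M_2$
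of index $2$ such that, for $m=1,2$:
\begin{enumerate}
\item[(a)] $T_m$ is a Sylow $2$-subgroup of $M_m$, and $A_m\leq T_m$;
\item[(b)] $V_m:=V\cap M_m$ is homocyclic of exponent $2^k$, with
$\Omega_1(V_m)=E_m$; and
\item[(c)] $M_m/V_m$ acts faithfully on $V_m$ as $\gen{-1}\times GL_3(2)$, inducing
$GL(E_m)$ on $E_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas~\ref{L:B}, \ref{L:O} and \ref{L:linear}(d),
$\Gamma/O=\Aut_\F(E^*)=GL(E_1)\wr\gen t$. The last term of the derived series of
$\Gamma$ centralizes $O$. So it is a central product $J_1J_2$ of quasisimple
groups, with $J_m$ inducing $GL(E_m)$. Choose $x_m\in J_m$ of order $7$. Coprime
action gives $V=V_1\times V_2$, where $V_m=[V,x_m]=C_V(x_{3-m})$ and
$\Omega_1(V_m)=E_m$. Both factors are $OJ_1J_2$-invariant, and the perfect group
$J_{3-m}$ centralizes $V_m$. So $t$ interchanges the factors, and $V_m\cong
C_V(t)=V_0$. By Schur's lemma, $O$ acts by scalars on each $V_m$. Taking
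determinants shows that $J_m\cong GL_3(2)$ and $OJ_1J_2=O\times J_1\times J_2$.

We use twice the following observation and its analogue with indices exchanged.
\begin{itemize}
\item[$(*)$] If $\phi\in\Aut_\F(A_1E_2)$ normalizes $E_2$, then it normalizes
$A_1$.
\end{itemize}
Indeed, $\Aut_\F(A_1E_2)$ contains $GL(A_1)\times GL(E_2)$. So we may assume that
$\phi$ centralizes $E_2$ and $A_1E_2/E_2$. If $\phi\neq1$, then some
$GL(A_1)$-conjugate of $\phi$ restricts to an element of $\Aut_\F(E^*)$ which
centralizes $E_2$ and does not normalize $E_1$. There is no such element.

Choose $w_m\in A_m-E_m$. By Lemma~\ref{L:O}(b), $\gen{w_1,w_2}$ embeds in $O$. If
$w_1$ does not centralize $V_2$, then $[w_1,v]\in E_2^\#$ for some $v\in V_2$,
contrary to $(*)$. So $w_1$ centralizes $V_2$, and it acts on $V_1$ as a scalar
$\lambda\neq1$. Then $w_1w_1^t$ is the scalar $\lambda$ on $V$, and it lies in
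$C_O(t)=\gen{w_0}$. Hence $\lambda=-1$. The same holds for $w_2$. As $O$ is
abelian, Lemma~\ref{L:O}(a) gives $O=\gen{w_1,w_2}$.

Set $X_m=C_G(V_{3-m})$, so that $X_m/V=\gen{w_m}\times J_m$, and lift $x_m$ to an
element of order $7$ in $X_m$. Then $X_1=V_2\times C_{X_1}(x_2)$, so $O^2(X_1)\cap
V=V_1$. Likewise $O^2(X_2)\cap V=V_2$. Thus $O^2(X_1)$ and $O^2(X_2)$ are normal
in $X_1X_2$ and intersect trivially. Further, $[w_1,O^2(X_2)]\leq X_1\cap
O^2(X_2)=V_2$, and the involutions in $w_1V_2$ form the coset $w_1E_2$. So
$O^2(X_2)$ normalizes $A_1E_2$, and it centralizes $w_1$ by $(*)$. By symmetry,
the groups $M_m=O^2(X_m)\gen{w_m}$ commute, and $X_1X_2=M_1\times M_2$. With
$T_m=N_S(V)\cap M_m$, we have (a)--(c).

An element interchanging $V_1$ and $V_2$ does not act quadratically on $V$, as
$k\geq2$. So by Lemmas~\ref{L:linear}(e) and \ref{L:V}(c), $V$ is characteristic
in $N_S(V)$ and in $T_1T_2$. Hence $S=N_S(V)=(T_1\times T_2)\gen t$. Each element
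of order at most $2$ in $T_m$ lies in an elementary abelian subgroup of $T_m$ of
rank $3$, while $S_t$ has $2$-rank $5$. So $t$ has no conjugate in $T_1T_2$, and
$\D\neq\F$ by Lemma~\ref{L:transfer}(a). On the other hand, $\hyp(\F)$ contains
$S\cap O^2(G)$, and it contains $w_m$, which is conjugate into $E_m$. So $\D$ is
over $T_1T_2$. Finally, $\Aut_\F(T_1T_2)$ is induced by $N_G(T_1T_2)=S$, so
$\Aut_\D(T_1T_2)$ is a $2$-group and equals $\Inn(T_1T_2)$.
\end{proof}

Splitting theorems for fusion systems over direct products are proved in
\cite{Oli13}, and the first two steps below follow the approach taken there. The
extra information in our situation allows a short direct argument.

\begin{proposition}\label{P:six}
Hypothesis~\ref{H:six} does not hold.
\end{proposition}
\begin{proof}
Set $S_0=T_1\times T_2$. By Lemma~\ref{L:product}, $Z(T_m)=\gen{y_m}$ has order
$2$. So $T_m$ is indecomposable and $y_m\in[T_m,T_m]$. Each statement below also
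holds with the indices exchanged.

\smallskip\noindent
\emph{Step 1: A $\D$-centric, $\D$-radical subgroup $P$ is the product of its
projections $P_m\leq T_m$. If $P$ is essential, then $P_1=T_1$ or $P_2=T_2$.}
We have $Z_n(P)=P\cap Z_n(P_1P_2)$ for all $n$. So $N_{P_1P_2}(P)$ stabilizes the
upper central series of $P$ and maps into $O_2(\Aut_\D(P))=\Inn(P)$. Hence
$P=P_1P_2$. If $P$ is essential, then $\Out_\D(P)$ is faithful on $P/\Phi(P)$ and
has one class of involutions. Suppose that $P_m<T_m$ for both $m$, and choose
involutions $g_m\in N_{T_m}(P_m)/P_m$. Then $[P/\Phi(P),g_1g_2]$ is larger than
$[P/\Phi(P),g_1]$, a contradiction.

\smallskip\noindent
\emph{Step 2: If $P=P_1\times T_2$ is essential, then $\Aut(P)$ normalizes
$P_1\gen{y_2}$ and fixes $y_2$. Each $\D$-morphism defined on $T_2$ fixes $y_2$
and takes $T_2$ to a subgroup projecting onto $T_2$.}
As $|P_1|<|T_2|$, the Krull-Remak-Schmidt theorem shows that $T_2Z(P)$ is
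characteristic in $P$. So are $C_P(T_2Z(P))=P_1\gen{y_2}$ and $[T_2,T_2]\cap
Z(P)=\gen{y_2}$. Since $y_2\in\Phi(T_2)$, automorphisms of $P$ preserve the
property of projecting onto $T_2$. A subgroup with this property lies in no
essential subgroup of the form $T_1\times P_2$. So the second statement follows
from Alperin's fusion theorem.

\smallskip\noindent
\emph{Step 3: $F_2:=\foc(C_\D(T_1\gen{y_2}))$ is a complement to $\gen{y_1}$ in
$\gen{y_1}\times T_2$.}
By Lemma~\ref{L:transfer}(b), $y_1\notin F_2$. Also
$V_2=[V_2,C_{M_2}(y_2)]\leq F_2$.

Map $A_2$ to a fully $N_\D(E_2)$-normalized subgroup $A'$ by a morphism of
$N_\D(E_2)$ defined on $N_{S_0}(A_2)\geq T_1$. By Step~2, $A'\leq\gen{y_1}\times
T_2$ and $y_1\notin A'$. So $A'$ projects onto $E_2\gen w$ for some $w\in w_2V_2$,
and $P':=C_{S_0}(A')=T_1\times A'$. The stabilizer of $E_2$ has odd index in
$\Aut_\D(A')=GL(A')$. So $A'$ is fully $\D$-normalized, and $R:=N_{T_2}(A')$
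induces a Sylow $2$-subgroup of $GL(A')$. As $R$ contains $w$ and induces a Sylow
$2$-subgroup of $GL(E_2)$, we have $T_2=V_2R$.

In a model for the normalizer of $P'$ in $N_\D(A')$, let $N$ be the centralizer of
$P'/A'$. This normal subgroup has Sylow $2$-subgroup $\gen{y_1}\times R$, so it
induces $GL(A')$. For $x\in T_1$, the cocycle $N\to A'$, $g\mapsto[x,g]$, vanishes
on a Sylow $2$-subgroup. It is therefore the coboundary of an element of
$C_{A'}(R)=\gen{y_2}$. Hence $N_0:=C_N(y_2)$ centralizes $T_1\gen{y_2}$. In
particular $C_N(A')=Z(P')=\gen{y_1}A'$. So $N_0/\gen{y_1}$ is an extension of $A'$
by the stabilizer of $y_2$ in $GL(A')$, and it is perfect. The focal subgroup
theorem gives $R\leq\gen{y_1}F_2$, which completes Step~3.

\smallskip
Define $F_1$ symmetrically. Then $[T_m,T_m]\leq F_m$ and $S_0=F_1\times F_2$.

\smallskip\noindent
\emph{Step 4: If $P=P_1\times T_2$ is essential and $\beta\in\Aut_\D(P)$, then
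$\beta$ acts on $F_2$ as an inner automorphism and normalizes $P\cap F_1$.}
Set $Y=P_1\gen{y_2}$, so that $C_{S_0}(Y)=Z(Y)F_2$ and $YC_{S_0}(Y)=P$. By Steps 1
and 2, a $\D$-morphism on $P$ takes $P$ to a centric subgroup $P_1'\times T_2$ and
$Y$ to $P_1'\gen{y_2}$. So $Y$ is fully centralized. The focal subgroup of
$C_\D(Y)$ contains $F_2$, and by Lemma~\ref{L:transfer}(b) it meets $Z(Y)$ inside
$[T_2,T_2]$. It therefore equals $F_2$. As $\beta$ normalizes $Y$, it normalizes
$F_2$.

Now $\beta|_{F_2}$ extends to $F_2C_{S_0}(F_2)=S_0$, so it is inner. We may thus
assume that $\beta$ centralizes $F_2$. The system $C_\D(F_2)$ is over
$F_1\times\gen{y_2}$. Its focal subgroup contains $F_1$, and it does not contain
$y_2$ by Lemma~\ref{L:transfer}(b). So it equals $F_1$, and $\beta$ normalizes
$P\cap F_1$.

\smallskip
By Step~4 and Alperin's fusion theorem, $F_1$ is strongly closed in $\D$, and
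every $\D$-morphism between subgroups of $F_1$ lies in $C_\D(F_2)$. These
morphisms form the saturated subsystem $\D_1$ of index $2$ in $C_\D(F_2)$ over
$F_1$. So $\D_1$ is weakly normal in $\D$, and $O^{2'}(\D_1)\unlhd\D$ by
\cite{Cra11}. This contradicts the simplicity of $\D$.
\end{proof}

\section{The rank three case and the proof of Theorem~\ref{T:main}}\label{S:three}

By Lemma~\ref{L:V}(a) and Proposition~\ref{P:six}, we are left with the following
situation.

\begin{hypothesis}\label{H:three}
Hypothesis~\ref{H:order2} and Notation~\ref{N:V} hold, and $E^*=E$. Set
$S_0=VT$.
\end{hypothesis}

\begin{lemma}\label{L:scalar}
$V$ is homocyclic of exponent $2^{k+1}$, and $t$ acts on it as the scalar $1+2^k$.
Moreover, $\Gamma=\widehat\Lambda\times J$, where $\widehat\Lambda$ consists of
scalars and $J\cong W$. We have $S=VS_t$, and the image of $T$ in $\Gamma$ is the
product of $\gen{w_0}\leq\widehat\Lambda$ and a Sylow $2$-subgroup of $J$.
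\end{lemma}
\begin{proof}
As $\Omega_1(V)$ is irreducible, $V$ is homocyclic and $V_0=\Omega_k(V)$. So
$t=1+2^k\theta$ for some $\theta\in\End(V)$. From $t^2=1$ and $k\geq2$ we get
$2^{k+1}\theta=0$. Thus $t$ centralizes $\Phi(V)$, and so $\Phi(V)=V_0$. Modulo
$2$, $\theta$ is nonzero and commutes with $W$, whence $t=1+2^k$.

So $\Gamma=C_\Gamma(t)$. By Lemma~\ref{L:V}(b) and Schur's lemma,
$\widehat\Lambda=O_2(\Gamma)$ consists of scalars. Taking determinants shows that
it meets $J=O^2(\Gamma)$ trivially. By Lemmas~\ref{L:linear}(e) and \ref{L:V}(c),
$V$ is characteristic in $N_S(V)=N_S(V\gen t)=VS_t$, so this group is $S$.
Finally, $G=VC_G(t)$, and $S_t\cap O^2(C_G(t))\leq T$ by Lemma~\ref{L:basic}(a).
This gives the last statement.
\end{proof}

\begin{lemma}\label{L:sylow}
The identity map of $T$ extends to an isomorphism $T(k+1)\to S_0$ taking $V(k+1)$
to $V$.
\end{lemma}
\begin{proof}
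Choose an isomorphism $V(k+1)\to V$ which is the identity on $V_0$. By
Lemmas~\ref{L:sol}(c) and \ref{L:scalar}, we obtain two actions of $W$ on $V$
which agree on $V_0$. They differ by a cocycle with values in
$C_{\Aut(V)}(V_0)\cong\End(E)$. By Lemma~\ref{L:linear}(a), we may choose the
isomorphism so that the actions coincide. It is then equivariant for the subgroup
$T^+$ of index $2$ in $T$ which acts on $V_0$ through $W$. Since $V\cap
T=V_0=V(k+1)\cap T$, it remains to show that $w_0$ inverts $V$.

Suppose not. Then $w_0$ is the scalar $-(1+2^k)$. Let $v\in V$ correspond to
$[d,1,1]$, where $d\in C_\infty$ has order $2^{k+1}$. Then $v^{2^k}=z_1$, so
$t^v=tz_1$ and $v$ acts on $\E:=C_\F(\gen tU)$. The element $j_2$ centralizes
$[d,1,1]$, and $j_2\notin T^+$ because it has determinant $-1$ on $V_0$. Hence
$v^{j_2}=vz_1$, that is, $j_2^v=j_2z_1$. Now $i_2$ is $\E$-conjugate to $j_2$, and
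$v$ centralizes $i_2$. So $i_2$ is $\E$-conjugate to $j_2z_1$, and therefore to
$i_2z_1$. But $V_0$ is weakly closed in $\E$, and $\Aut_\E(V_0)$ normalizes
$\gen{i_2}$ by Lemmas~\ref{L:sol}(c) and \ref{L:basic}(c). This is a
contradiction.
\end{proof}

We identify $S_0$ with $T(k+1)$. Then $t$ acts on $S_0$ as
$\sigma=\psi^{2^{k-2}}$, since both centralize $T$ and act on $V$ as the scalar
$q$.

\begin{lemma}\label{L:index2}
$\D$ is a fusion system over $S_0$, $S=S_0\gen t$, and
$\Aut_\D(V)=\gen{-1}\times J$.
\end{lemma}
\begin{proof}
The group $S/S_0\cong\widehat\Lambda/\gen{-1}$ is cyclic, and $t\notin S_0$.
Suppose that $s\in S_0$ is a fully centralized conjugate of $t$. Then $s\notin V$
and $|s^S|=|S:S_t|=8$. Either $s$ inverts $V$, or $[V,s]$ contains an element of
order $2^{k+1}$. As $s[V,s]\subseteq s^S$, it follows that $[V,s]$ is cyclic and
$s^S=s[V,s]$. So $sV$ lies in $Z(S_0/V)=\gen{j_1j_2,j_3}V/V$, and cyclicity of
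$[V,s]$ forces $s\in j_3V$. Write $s=[x_1,x_2,x_3j]$ with $x_m\in C_\infty$. Since
$s^2=1$, we have $x_1^2=-1$, and so $s^{j_1}=sz_1$. But $z_1\notin[V,s]$, a
contradiction.

Thus $\D\neq\F$ by Lemma~\ref{L:transfer}(a). The group $\hyp(\F)$ contains $T$
and $V=[V,J]$, and by Lemma~\ref{L:min} it has a complement of order $2$ in $S$.
As $S/S_0$ is cyclic, $\hyp(\F)=S_0$. The lemma follows.
\end{proof}

Set $\N=C_\D(U)$, a saturated system over $P(k+1)$. Let $\hK_m$ be the copy of
$K(k+1)$ in the $m$th coordinate. It has order at least $16$.

\begin{lemma}\label{L:closed}
Each element of $\hK_1\hK_2\hK_3$ is $\N$-conjugate into $V$, and $\hK_1$ is
strongly closed in $\N$.
\end{lemma}
\begin{proof}
As $V$ is weakly closed, $\N$-conjugate elements of $V$ are conjugate under
$\gen{j_1,j_2,j_3}$, and $i_1$ is fully $\N$-centralized. The elements of
$\hK_m-V$ are $V$-conjugate to $j_m$. So by Lemma~\ref{L:sol}(b), all elements of
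order $4$ in $\hK_m$ are $\N$-conjugate to $i_m$.

Conversely, let $g$ be an $\N$-conjugate of $i_1$. Then $g^2=z_1$, so $g$ lies in
$\hK_1$, in $\hK_1z_2$, or in $\hK_2\hK_3$. In the second case $g$ is conjugate to
$i_1z_2$, which is not conjugate to $i_1$. In the third case, a morphism $\phi$
sending $g$ to $i_1$ extends to $\hK_1$. As $i_1\in[\hK_1,\hK_1]$, the element
$i_1^\phi$ lies in the derived subgroup of $C_{P(k+1)}(i_1)$, hence in
$V\cap\hK_2\hK_3$. But the only conjugates of $i_1$ in $V$ are $i_1^{\pm1}$. So
$g\in\hK_1$. As $\hK_1$ is generated by elements of order $4$, it is weakly closed
in $\N$. So are $\hK_2$ and $\hK_3$.

Let $g=g_1g_2g_3$ with $g_m\in\hK_m$. If $g_m\notin V$, then a morphism sending
$g_m$ to $i_m$ extends to the other two quaternion groups. It normalizes them and
their cyclic maximal subgroups. Repeating this, we see that $g$ is $\N$-conjugate
to $h_1h_2h_3$, where $h_m\in\hK_m\cap V$ has the same order as $g_m$. This proves
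the first statement. It also shows that an element of $V$ conjugate into $\hK_1$
lies in $\hK_1$.

Now let $g$ be $\N$-conjugate to an element of $\hK_1$. If $g=g_1g_2g_3$ as above,
then $h_1h_2h_3\in\hK_1$. So $(h_2,h_3)$ is $(1,1)$ or $(z_2,z_3)$. The same then
holds for $(g_2,g_3)$, and $g\in\hK_1$. Otherwise $g=[x_1,x_2,x_3]$ with each $x_m\in
K(k+2)-K(k+1)$, so that $x_m^2=-1$ or $x_m$ has order $2^{k+2}$. As $g^2\in V$, we
have $g^2\in\hK_1$, and so $x_2^2=x_3^2=-1$. Thus $g$ has order $2$ or $2^{k+2}$.
Both are impossible, since $z_1\in Z(\N)$ and $\hK_1$ has exponent $2^{k+1}$.
\end{proof}

\begin{lemma}\label{L:classes}
Each involution in $S$ is $\F$-conjugate to $z$ or to $t$.
\end{lemma}
\begin{proof}
Let $s\in S_0$ be an involution. By Lemma~\ref{L:transfer}(a) applied to $\D$, we
may assume that $s$ lies in the maximal subgroup $\hK_1\hK_2\hK_3\gen\tau$. If
$s\in\hK_1\hK_2\hK_3$, then $s$ is conjugate into $E$ by Lemma~\ref{L:closed}.
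Otherwise, after conjugating by $\hK_1$, we have $s=[1,x_2,x_3]\tau$, and $s^2=1$
gives $x_2=x_3^2=\pm1$. If $x_3\notin C_\infty$, then conjugation by a suitable
$[d,d,d]\in V$ makes $x_3=j$. In either case $s\in T$, so $s$ is conjugate to $z$.

Now let $s\in tS_0$ be an involution. As $J$ has one class of involutions, we may
conjugate in $G$ and assume that $s=t[x_1,x_2,x_3]\in tP(k+1)$. There is then
$\epsilon=\pm1$ with $x_m^\sigma x_m=\epsilon$ for all $m$. Conjugating $s$ by
$[d,d,d]$, with $d\in C_\infty$ of order $2^{k+2}$, multiplies $\epsilon$ by
$d^{1-q^2}=-1$. So we may assume that $\epsilon=-1$. For $y\in C_\infty$ we have
$y^\sigma y=y^{q+1}$ and $(yj)^\sigma yj=-y^{q-1}$. Hence each $x_m$ lies in
$K(k)$. Thus $s\in tT$, and $s$ is conjugate to $t$.
\end{proof}

\begin{lemma}\label{L:known}
$\M:=E(C_\F(z))$ is the $2$-fusion system of a known quasisimple group, and it is
the only component of $C_\F(z)$.
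\end{lemma}
\begin{proof}
By Lemmas~\ref{L:down} and \ref{L:balance}, $\H\leq\M_1\M_1^t$ for some component
$\M_1$ of $C_\F(z)$. Also $\M=O^2(\M)\leq\D$. So the Sylow subgroup $R$ of $\M$
satisfies $T\leq R\leq S_0$. As $R\unlhd S$, it contains $[V,j_m]=\hK_m\cap V$ for
each $m$. The image of $R\cap V$ under the map $V\to E$, $v\mapsto v^{2^k}$,
therefore contains $U$. This image is $C_J(z)$-invariant, so it is $E$. Thus
$V\leq R$ and $R=S_0$.

If $\M_1\neq\M_1^t$, then $|S_0|\geq(|T|/2)^2>8|T|$, which is false. Any further
component would have its Sylow subgroup in $C_{S_0}(T)\leq V$, which is abelian.
So $\M=\M_1$ is quasisimple, and it is the normal closure of $\hK_1$ in itself.
Moreover $O_2(\M)=Z(\M)=\gen z$.

The involution $z_1$ is fully $\M$-centralized, and $C_\M(z_1)\leq\N$. Let
$K\in\hK_1^\M$, and let $v$ be an $\M$-conjugate of an element of $\hK_1$ with
$z(K)\in\gen v$. Choose an $\M$-morphism $\alpha$ on $C_{S_0}(z(K))$ sending $z(K)$
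to $z_1$. By Lemma~\ref{L:closed}, $K^\alpha=\hK_1$ and $v^\alpha\in\hK_1$. So
$v\in K$. It follows that distinct members of $\hK_1^\M$ intersect trivially, that
$C_{S_0}(z(K))$ normalizes $K$, and that $K$ is strongly closed in $C_\M(z(K))$.
Hence $(\M,\hK_1^\M)$ is a quaternion fusion packet (compare
\cite[Lemma~5.3]{HL22}). As $S_0$ has $2$-rank $4$, Theorem~\ref{T:QFP} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose the theorem is false, and adopt Hypothesis~\ref{H:min}. By
Propositions~\ref{P:order2} and \ref{P:six}, Hypothesis~\ref{H:three} holds. By
Lemmas~\ref{L:classes}, \ref{L:basic}(a) and \ref{L:known}, each member of
$\CC(\F)$ is isomorphic to $\C$ or to $\M$, and so is known. Now
Theorem~\ref{T:HL2} shows that $\F$ is not a counterexample.
\end{proof}

\section{General $2$-local subsystems}\label{S:general}

We drop Hypothesis~\ref{H:min}. For a saturated $2$-fusion system $\F$, let
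$R(\F)$ be the Sylow subgroup of the product of its Benson-Solomon components.
This subgroup is strongly closed in $\F$.

\begin{proof}[Proof of Theorem~\ref{T:main2}]
For fully normalized $X$, the systems $N_\F(X)$ and $C_\F(X)$ have the same
components. We show by induction on $|X|$ that if $X$ is fully centralized and
$\C$ is a Benson-Solomon component of $C_\F(X)$ over $T$, then $T\leq R(\F)$.

This is clear if $X=1$. Otherwise choose an involution $y\in Z(X)$. Conjugating, we
may assume that $y$ is fully centralized and that $X$ is fully normalized in
$\E=C_\F(y)$. Use bars for quotients by $\gen y$. As $C_\F(X)=C_\E(X)$, the system
$\bar\C\cong\C$ is a component of $\overline{N_\E(X)}=N_{\bar\E}(\bar X)$. By
induction and Lemma~\ref{L:sol}(a), $\bar T\leq R(\bar\E)=\overline{R(\E)}$. So
$T\cap R(\E)$ is a strongly $\C$-closed subgroup of index at most $2$ in $T$. As
$\foc(\C)=T$, we get $T\leq R(\E)$. Theorem~\ref{T:main} gives $R(\E)\leq R(\F)$,
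which completes the induction.

By $E$-balance \cite[Theorem~7]{Asc11}, $\C\leq E(\F)$. The product of the
Benson-Solomon components is a direct factor of $E(\F)$, so it contains $\C$.
Finally, if $X\neq1$, then we have shown that $C_\F(y)$ has a Benson-Solomon
component. None of the three conclusions of Theorem~\ref{T:main} can hold in a
simple system, so $\F$ is not simple.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Conjugating, we may assume that $\C$ is a component of $C_\F(t)$ for a fully
centralized involution $t$. If $F^*(\F)$ is simple, then it is the only component
of $\F$ and has trivial centralizer. So Theorem~\ref{T:main}(3) holds, which
proves (a).

Suppose that $\C$ is subintrinsic, and let $\alpha\in\AA(z)$. Then $\H^\alpha$ is a
component of $C_\F(z^\alpha)$, and $T^\alpha\leq R(\F)$ by Theorem~\ref{T:main}. In
particular, $z^\alpha$ normalizes each component of $\F$. By
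Lemmas~\ref{L:balance} and \ref{L:down}(b), $T^\alpha$ is the Sylow subgroup of a
component of $\F$. Hence so is $T$. This excludes conclusions (2) and (3) of
Theorem~\ref{T:main}, and (b) follows.
\end{proof}

\end{document}
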